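\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{Note on Uniqueness and Analytic Dependence\\ for Hydrodynamic Systems with Rough Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Oldroyd-B and viscous non-resistive MHD systems have at most one solution with bounded stress and velocity in $L^1_tW^{1,\infty}_x\cap L^2_tL^\infty_x$. Such a solution exists locally, and its Lagrangian variables are analytic functions of the data, if the initial stress has Dini mean oscillation and the initial velocity has one derivative less. No decay at infinity is required. Existence can fail for every modulus of continuity that is not Dini.
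\end{abstract}

\section{Introduction}
When a viscous fluid carries a stress that does not diffuse, the stress determines the velocity gradient through a singular integral of order zero, and the velocity gradient stretches the stress. One would like to know how rough the data can be before this loop fails to define a flow. We study the question in $\R^d$, $d\ge2$, for the Oldroyd-B system
\begin{equation}\label{sys}
\left\{\begin{gathered}
\pa_tu-\nu\Delta u=\HH\dv(\sigma-u\otimes u),\qquad \dv u=0,\\
\pa_t\sigma+u\cdot\na\sigma=(\na u)\sigma+\sigma(\na u)^T-2k\sigma+\mu\big(\na u+(\na u)^T\big),
\end{gathered}\right.
\end{equation}
and for the non-resistive MHD system
\begin{equation}\label{mhd}
\left\{\begin{gathered}
\pa_tu-\nu\Delta u=\HH\dv(b\otimes b-u\otimes u),\qquad \dv u=\dv b=0,\\
\pa_tb+u\cdot\na b=(\na u)b.
\end{gathered}\right.
\end{equation}
Here $\HH$ is the Leray projector, $\nu>0$ and $k,\mu\ge0$.

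Constantin and La \cite{CL}, correcting \cite{C}, proved local existence, uniqueness and Lipschitz dependence of the Lagrangian variables for $u_0\in C^{1+\alpha}\cap W^{1,p}$ and $\sigma_0\in C^\alpha\cap L^p$. A parallel theory in Sobolev and Besov spaces was developed in \cite{CM,CMRR,FMRR,LTY,DP,YLY}. In the critical spaces $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$ it gave uniqueness and stability up to $p=2d$. The work closest to ours is that of Guo \cite{G}, who treats $2d\le p<\infty$, for a family of constitutive laws wider than the two considered here, and obtains a continuous Eulerian and a Lipschitz Lagrangian solution map. Norm inflation occurs if the last Besov index exceeds one \cite{CNY,LYZ}. For \eqref{mhd} it also occurs in $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$ \cite{BGG}, and in Sobolev spaces when the velocity is more than one derivative rougher than the field \cite{W}. Ill-posedness in $L^\infty$ caused by singular integrals is studied in \cite{EM}.

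We prove three results. The first is local well-posedness, with analytic dependence in path space, for stresses of Dini mean oscillation and velocities with one derivative less. This class of data strictly contains that of \cite{CL} and the union over $p<\infty$ of the critical Besov classes. In the H\"older scale the same proof lowers the hypothesis of \cite{CL} on $u_0$ by two derivatives and removes the integrability assumptions. The second is uniqueness for stresses that are merely bounded, provided the velocity is Lipschitz. The third shows that neither the Dini condition nor the gap of one derivative can be relaxed.

Spaces defined by mean oscillation go back to \cite{S,P}, and were used for the Euler equations in \cite{BEK,CW}. Our velocity space is a Dini analogue of the space $BMO^{-1}$ of \cite{KT}. As in \cite{DM1}, we treat the Lagrangian equation as a perturbation of one with constant coefficients. We use H\"older continuity in time, as proposed in \cite{C}, but only in Lagrangian variables, where the difficulty pointed out in \cite{CL} does not arise. The obstruction for $p>2d$ is the product of the deformation gradient with a distribution of negative order, which \cite{G} handles by a compensation. We never form this product. Instead we obtain the pressure from a Neumann series in an algebra, drop the volume constraint during the construction, and recover it at the end. For uniqueness we compare Lagrangian solutions in $L^2$, as in \cite{DM2}, but after integrating the equation once in time, and we conclude by the argument of Yudovich \cite{Y}.

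\section{The Lagrangian formulation}\label{sec:form}
We write $(\na u)_{ij}=\pa_ju_i$, $(\dv G)_i=\pa_jG_{ij}$, and denote the heat kernel by $\Gamma_t$. The substitution $u=\nu\tilde u(x,\nu t)$, $\sigma=\nu^2\tilde\sigma(x,\nu t)$ only rescales $k$ and $\mu$, so we take $\nu=1$.

Since $\Delta^{-1}-(\Delta-1)^{-1}=-\int_0^\infty(1-e^{-s})e^{s\Delta}ds$, we have
\begin{equation}\label{split}
\HH\dv G=\dv\big(G-(PG)I\big)-\kappa*G,\qquad
P=(\Delta-1)^{-1}\dv\dv,\qquad
\kappa=-\int_0^\infty(1-e^{-s})\na^3\Gamma_s\,ds.
\end{equation}
If $z\in\R^d$, $\zeta\in\mathbb C^d$ and $|\zeta-z|\le|z|/4$, then $|\na^3\Gamma_s(\zeta)|\le Cs^{-(d+3)/2}e^{-|z|^2/(10s)}$. Integration in $s$ and Cauchy's estimates give
\begin{equation}\label{kappa}
|\na^j\kappa(z)|\le C^{j+1}j!\,|z|^{-j}K(z),\qquad K(z)=\min(|z|^{1-d},|z|^{-1-d})\in L^1.
\end{equation}
The operators $R=\pa_i\pa_j(\Delta-1)^{-1}$ are Calder\'on--Zygmund operators which annihilate constants and whose kernels decay exponentially. Hence
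\begin{equation}\label{Lp}
\sup_x\norm{RG}_{L^p(B(x,1))}\le Cp\norm G_\infty,\qquad 2\le p<\infty.
\end{equation}
Thus \eqref{split} defines $\HH\dv G$ for every bounded $G$. By approximation, it is divergence-free and agrees with $\dv G$ on divergence-free test fields.

A \emph{Lipschitz solution} of \eqref{sys} on $[0,T]$ is a distributional solution, continuous on $[0,T]$ with values in distributions, such that
\begin{equation}\label{class}
\int_0^T\big(\norm{u(t)}_\infty^2+\norm{\na u(t)}_\infty\big)dt<\infty,\qquad \sigma\in L^\infty(\R^d\times(0,T)).
\end{equation}
For \eqref{mhd} we replace $\sigma$ by $b$. The Lagrangian variables are the flow $X$ of $u$, the velocity $v=u\circ X$ and the stress $\tau=\sigma\circ X$. We regard $v$ as the only unknown and set
\begin{equation}\label{geom}
Y=\int_0^tv\,ds,\quad X=\Id+Y,\quad F=\na X,\quad A=F^{-1},\quad J=\det F,\quad M=JAA^T.
\end{equation}
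With $g=(\na v)A$, the stress equation becomes
\begin{equation}\label{ode}
\pa_t\tau=g\tau+\tau g^T-2k\tau+\mu(g+g^T),\qquad\tau(0)=\sigma_0.
\end{equation}
Because $\pa_tF=gF$, its solution is
\begin{equation}\label{tau}
\tau=F\Big(e^{-2kt}(\sigma_0+\mu I)+2k\mu\int_0^te^{-2k(t-s)}(AA^T)(s)\,ds\Big)F^T-\mu I.
\end{equation}
We do not assume that $J=1$. Our Lagrangian system is
\begin{equation}\label{lag}
\pa_tv-\Delta v=\cN:=\dv\big(\na v\,(M-I)+J(\tau-qI)A^T\big)-J\,\mathbb K_Yf,\qquad v(0)=u_0,
\end{equation}
where
\[
f=J\tau-v\otimes v,\qquad
\mathbb K_Yf(a)=\int\kappa\big(X(a)-X(a')\big)f(a')\,da',\qquad
q=\operatorname{tr}(\na\psi\,A),
\]
and the vector field $\psi$ solves
\begin{equation}\label{ell}
\dv(\na\psi\,M)-J\psi=\dv(fA^T).
\end{equation}

\begin{lemma}\label{change}
Let $\sigma_0\in L^\infty$, $v\in L^2(0,T;L^\infty)$, $\na v\in L^1(0,T;L^\infty)$, $|Y|\le1$ and $|\na Y|\le1/4$. Put $u=v\circ X^{-1}$, $\sigma=\tau\circ X^{-1}$ and $\rho=J^{-1}\circ X^{-1}$. For almost every $t$, the only bounded $H^1_{loc}$ solution of \eqref{ell} is
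\begin{equation}\label{psi}
\psi=\big((\Delta-1)^{-1}\dv(\sigma-\rho u\otimes u)\big)\circ X,
\end{equation}
and \eqref{lag} is equivalent to
\begin{equation}\label{eul}
\pa_t(\rho u)-\Delta u=\HH\dv(\sigma-\rho u\otimes u),\qquad(\rho u)(0)=u_0.
\end{equation}
On short time intervals, Lipschitz solutions of \eqref{sys} correspond exactly to such solutions of \eqref{lag} with $J=1$.
\end{lemma}
\begin{proof}
Compactly supported functions $\varphi$ with $\na\varphi\in L^\infty$ and $\pa_t\varphi\in L^2_tL^\infty_x$ are admissible test functions, by mollification. They form a class invariant under composition with $X^{\pm1}$, and
\[
\pa_t(\varphi\circ X)=(\pa_t\varphi+u\cdot\na\varphi)\circ X,\qquad
\na(\varphi\circ X)A=(\na\varphi)\circ X.
\]
In weak formulations the substitution $x=X(a,t)$ therefore turns $\dv G$ into $\dv(J(G\circ X)A^T)$, a function $h$ into $Jh\circ X$, and $\pa_t(\rho u)+\dv(\rho u\otimes u)$ into $\pa_tv$. Since $\Delta-1$ is injective on bounded functions, we obtain \eqref{psi}. Then $q=(P(\sigma-\rho u\otimes u))\circ X$, and \eqref{split} gives the equivalence of the equations. If they hold, $v(t)$ and $(\rho u)(t)$ have distributional limits at $t=0$. These agree, because for $\varphi\in C_c^\infty(\R^d)$
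\[
\Big|\int(v-\rho u)\cdot\varphi\Big|=\Big|\int v\cdot(\varphi-\varphi\circ X)\Big|
\le C\norm{v(t)}_\infty\norm{Y(t)}_\infty\le C\sqrt t\,\norm{v(t)}_\infty,
\]
which tends to zero along a sequence of times. Finally, $\pa_t\log J=(\dv u)\circ X$, and when $J=1$ the same substitution turns the stress equation into \eqref{ode}.
\end{proof}

For \eqref{mhd} we get in the same way $b\circ X=Fb_0$, so $(u,b\otimes b)$ solves \eqref{sys} with $k=\mu=0$. Conversely, a solution of that system with $\sigma_0=b_0\otimes b_0$ yields the solution $b=(Fb_0)\circ X^{-1}$ of \eqref{mhd}. This field is divergence-free if $b_0$ is, since $\int b\cdot\na\varphi=\int b_0\cdot\na(\varphi\circ X)$. It is therefore enough to work with \eqref{sys}.

Let $G_B$ be the mean of $G$ over $B=B(x,r)$, and put
\[
\omega_G(x,r)=\Big(\frac1{|B|}\int_B|G-G_B|^2\Big)^{1/2},\qquad\omega_G(r)=\sup_x\omega_G(x,r).
\]
The space $E_0$ of bounded functions of Dini mean oscillation has the norm
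\[
\norm G_{E_0}=\norm G_\infty+\int_0^1\omega_G(r)\frac{dr}r.
\]
For $0<\alpha<1$ let $E_\alpha=C^\alpha(\R^d)$, with norm $\norm G_\infty+[G]_\alpha$. For $E=E_\alpha$, $0\le\alpha<1$, define Banach spaces $E^1$ and $E^{-1}$ by
\[
\norm V_{E^1}=\norm V_\infty+\norm{\na V}_E,\qquad
\norm\Phi_{E^{-1}}=\inf\{\norm G_E+\norm h_\infty:\ \Phi=\dv G+h\}.
\]
Initial velocities and magnetic fields are always divergence-free. Our results are the following.

\begin{theorem}\label{main}
Let $0\le\alpha<1$ and $E=E_\alpha$. Every datum in $E^{-1}\times E$ has a neighborhood $\mathcal O$ and a time $T>0$ such that, for all $(u_0,\sigma_0)\in\mathcal O$, system \eqref{sys} has a unique Lipschitz solution on $[0,T]$. The map $(u_0,\sigma_0)\mapsto(X-\Id,\tau,v)$ is real analytic on $\mathcal O$ for the norm
\[
\norm{(Y,\tau,v)}_{\mathcal P}=\sup_{0<t\le T}\big(\norm Y_{E^1}+\norm\tau_E+\norm v_{E^{-1}}+t\norm v_{E^1}+t\norm{\pa_t\tau}_E\big)+\norm{\na v}_{L^1L^\infty}+\norm v_{L^2L^\infty},
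\]
and any two of these solutions satisfy
\begin{equation}\label{lip}
\norm{(X_1-X_2,\tau_1-\tau_2,v_1-v_2)}_{\mathcal P}\le C\big(\norm{u_1(0)-u_2(0)}_{E^{-1}}+\norm{\sigma_1(0)-\sigma_2(0)}_E\big).
\end{equation}
If $\alpha>0$, any ball can be taken as $\mathcal O$. If $\alpha=0$, the Eulerian map $(u_0,\sigma_0)\mapsto(u,\sigma)$ is continuous from $\mathcal O$ to $C([0,T];E^{-1}\times E)$. The same holds for \eqref{mhd}, with $b$ and $b\circ X$ in place of $\sigma$ and $\tau$.
\end{theorem}

\begin{theorem}\label{uniq}
Two Lipschitz solutions of \eqref{sys}, or of \eqref{mhd}, with the same initial data coincide.
\end{theorem}

\begin{theorem}\label{sharp}
\emph{(i)} Let $m:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $m(0)=0$ and $\int_0^1m(r)\,dr/r=\infty$. There is a compactly supported divergence-free $b_0$ with $|b_0(x)-b_0(y)|\le Cm(|x-y|)$ such that neither \eqref{mhd} with data $(0,b_0)$ nor \eqref{sys} with data $(0,b_0\otimes b_0)$ has a Lipschitz solution on any interval $[0,T]$.

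\emph{(ii)} Let $u_0=U_0(x_2)e_1$. Suppose that \eqref{sys} with $\mu>0$ and $\sigma_0=0$, or \eqref{mhd} with $b_0=e_2$, has a Lipschitz solution for which $\sigma$, respectively $b$, stays bounded in $E$. Then $u_0\in E^{-1}$.
\end{theorem}

\begin{remark}
For $\alpha>0$ we have $E^1=C^{1+\alpha}$ and, by Lemma \ref{space}(b) below, $E^{-1}=B^{\alpha-1}_{\infty,\infty}$. The space $E_0$ contains all bounded functions with a Dini modulus of continuity, so Theorems \ref{main} and \ref{sharp} determine exactly which concave moduli guarantee a Lipschitz solution. For $d<p<\infty$,
\[
\omega_G(r)\le Cr^{-d/p}\sup_{|h|\le2r}\norm{G(\cdot+h)-G}_{L^p}.
\]
With the Besov embeddings and $u_0=\dv\na\Delta^{-1}u_0$, this gives
\[
\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}\ \subset\ E_0^{-1}\times E_0\ \subset\ B^{-1}_{\infty,1}\times B^0_{\infty,1},\qquad1\le p<\infty,
\]
where the second inclusion follows from \eqref{heatosc}. The gain is also local: $G=\sum_{j\ge1}j^{-2}\cos(2^jx_1)$ has $\omega_G(2^{-n})\le Cn^{-3/2}$ by almost orthogonality, and belongs locally to no Besov space of positive order. The solution classes of \cite{CL,LTY,G} all satisfy \eqref{class}, so Theorem \ref{uniq} contains their uniqueness statements for \eqref{sys} and \eqref{mhd}. We do not track $L^p$ or Besov norms of the solutions.
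\end{remark}

\section{Spaces, operators, products}
The oscillation $\omega_G(x,r)$ is the normalized $L^2$ distance from $G$ to the constants. Consequently, if $r\le s\le2r$ and $X^{\pm1}$ have Lipschitz constants at most $2$,
\begin{equation}\label{osc}
\omega_{GH}\le\norm G_\infty\omega_H+\norm H_\infty\omega_G,\qquad
\omega_G(x,r)\le C\omega_G(x,s),\qquad
\omega_{G\circ X}(x,r)\le C\omega_G(X(x),2r).
\end{equation}
Comparing means over consecutive dyadic balls gives
\begin{equation}\label{tail}
\int\frac{r\,|G(y)-G_{B(x,r)}|}{(r+|x-y|)^{d+1}}\,dy\le C\sum_{i\ge0}2^{-i}\omega_G(x,2^ir).
\end{equation}
Let $\tilde\omega_G(r)=\sum_{i\ge0}2^{-i}\omega_G(2^ir)$. Since $\omega_G\le\norm G_\infty$, and since derivatives of $\Gamma_t$ have mean zero,
\begin{equation}\label{heatosc}
\int_0^2\tilde\omega_G(r)\frac{dr}r\le C\norm G_{E_0},\qquad
\norm{\na^je^{r^2\Delta}G}_\infty\le Cr^{-j}\tilde\omega_G(r)\quad(j=1,2).
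\end{equation}
For $\alpha>0$ we have $\tilde\omega_G(r)\le Cr^\alpha[G]_\alpha$, and $[G]_\alpha\le C\sup_rr^{-\alpha}\omega_G(r)$ by Campanato's theorem.

\begin{lemma}\label{space}
Let $0\le\alpha<1$ and $E=E_\alpha$.
\begin{itemize}
\item[(a)] $W^{1,\infty}\subset E\subset E_0$ and $\norm{GH}_E\le\norm G_\infty\norm H_E+\norm H_\infty\norm G_E$. Convolution with $\chi\in L^1$ has norm at most $\norm\chi_{L^1}$ on $E$ and $E^{\pm1}$.
\item[(b)] $1-\Delta:E^1\to E^{-1}$ is an isomorphism, and $\HH\dv:E\to E^{-1}$ is bounded.
\item[(c)] $\sup_{0<t\le1}t^{1/2}\norm{e^{t\Delta}\Phi}_E+\sum_{n\ge0}2^{-n/2}\norm{e^{2^{-n}\Delta}\Phi}_\infty\le C\norm\Phi_{E^{-1}}$.
\item[(d)] For $0<\lambda\le1$, $\norm{G(\lambda\cdot)}_E\le\norm G_E$. The operators $\Phi\mapsto\lambda\Phi(\lambda\cdot)$ on $E^{-1}$ have norm at most $C\lambda^\alpha$ and tend strongly to zero as $\lambda\to0$.
\item[(e)] If $\alpha=0$, then $e^{t\Delta}$ is strongly continuous on $E^{-1}$. Moreover, if $G_n\to G$ in $E_0$, $X_n\to X$ uniformly, and $X_n^{\pm1}$, $X^{\pm1}$ have Lipschitz constants at most $2$, then $G_n\circ X_n^{-1}\to G\circ X^{-1}$ in $E_0$.
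\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{osc} and Minkowski's inequality.

(b) Split $G-G_{B(x,r)}$ into its restrictions to $B(x,2r)$ and to the complement. For the first use the $L^2$ bound for $R$. For the second use \eqref{tail} and the bound $C|z|^{-d-1}$ on the gradient of the kernel. This gives $\omega_{RG}\le C\tilde\omega_G$. By \eqref{heatosc},
\[
\norm{RG}_\infty\le\int_0^\infty e^{-s}\norm{\na^2e^{s\Delta}G}_\infty\,ds\le C\norm G_{E_0}.
\]
So $R$ is bounded on $E$. Also $(1-\Delta)^{-1}$ maps $L^\infty$ to $C^{1+\beta}$ for all $\beta<1$. These facts and \eqref{split} prove (b).

(c) Write $\Phi=\dv G+h$. For $\dv G$ use (a), \eqref{heatosc} and the second inequality of \eqref{osc}. For $h$ use $\norm{e^{t\Delta}h}_\infty+t^{1/2}\norm{\na e^{t\Delta}h}_\infty\le C\norm h_\infty$.

(d) The first claim is immediate. Put $G'=e^{\lambda^2\Delta}G$. By \eqref{heatosc},
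\begin{equation}\label{approx}
\norm{G-G'}_\infty+\lambda\norm{\na G'}_\infty\le C\int_0^{2\lambda}\tilde\omega_G(r)\frac{dr}r.
\end{equation}
The seminorm part of $\norm{(G-G')(\lambda\cdot)}_E$ is at most $2\int_0^\lambda\omega_G\,dr/r$ if $\alpha=0$, and at most $2\lambda^\alpha[G]_\alpha$ otherwise. Now use
$\lambda\Phi(\lambda\cdot)=\dv\big((G-G')(\lambda\cdot)\big)+\lambda(h+\dv G')(\lambda\cdot)$.

(e) By \eqref{approx}, $e^{t\Delta}G\to G$ uniformly, so $G$ is uniformly continuous. The functions $e^{t\Delta}G-G$ and $G\circ X_n^{-1}-G\circ X^{-1}$ thus tend uniformly to zero, and their oscillations are at most $C\omega_G(2r)$. By dominated convergence they tend to zero in $E_0$. Strong continuity passes to $E^1$, and by (b) to $E^{-1}$. The compositions are uniformly bounded on $E_0$ by \eqref{osc}, which takes care of $G_n-G$.
\end{proof}

Let $E(\lambda)$ denote $E$ with the norm $\norm{G(\lambda\cdot)}_E$. For $0<\lambda\le1$,
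\begin{equation}\label{dil}
\norm G_\infty\le\norm G_{E(\lambda)}\le\min\big\{\norm G_E,\ C(\norm G_\infty+\lambda\norm{\na G}_\infty)\big\}.
\end{equation}
For our data $\norm{\na v(t)}_E$ need not be integrable in time, but $\norm{\na v(t)}_{E(\sqrt t)}$ will be. The next lemma allows us to work with the weaker norm.

\begin{lemma}\label{prod}
For $0<\lambda\le1$,
$\ \norm{G\,\na V}_E\le C\norm G_{E(\lambda)}\big(\norm{\na V}_E+\lambda^{-1}\norm V_E\big)$.
\end{lemma}
\begin{proof}
With a standard mollifier $\chi_\lambda$ supported in $B(0,\lambda)$, write
\[
\na V=(\na V-\chi_\lambda*\na V)+(\na\chi_\lambda)*V.
\]
If $\alpha>0$, this gives $\norm{\na V}_\infty\le C\lambda^\alpha(\norm{\na V}_E+\lambda^{-1}\norm V_E)$, and the claim follows from $[G]_\alpha\le\lambda^{-\alpha}\norm G_{E(\lambda)}$.

Let $\alpha=0$. Constants can be subtracted from $\na V$ in the first term and from $V$ in the second. Hence for $r\ge\lambda$
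\[
\omega_{G\na V}(r)\le\norm G_\infty\sup_x\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|\na V|^2\Big)^{1/2}
\le C\norm G_\infty\big(\omega_{\na V}(2r)+\lambda^{-1}\omega_V(2r)\big).
\]
For $r<\lambda$ use the product rule in \eqref{osc} and $\int_0^\lambda\omega_G\,dr/r\le\norm G_{E(\lambda)}$. Integration against $dr/r$ completes the proof.
\end{proof}

We turn to spaces of paths on $(0,1]$. For $n\ge0$ put $t_n=2^{-n}$, $\lambda_n=t_n^{1/2}$ and $I_n=[t_n/2,t_n]$. For a Banach space $W$ let
\[
|G|_{n,W}=\sup_{t\in I_n}\norm{G(t)}_W+\lambda_n\sup_{s\ne t\in I_n}\frac{\norm{G(t)-G(s)}_W}{|t-s|^{1/2}}.
\]
A bounded multilinear map, applied at each time, obeys the same bound in these norms. Define Banach spaces by
\[
\norm G_{\cA(W)}=\sup_n|G|_{n,W},\qquad\norm G_{\cL(W)}=\sum_nt_n|G|_{n,W},
\]
\[
\norm v_\cV=\sup_t\norm{Y(t)}_{E^1}+\sup_n\big(\lambda_n|v|_{n,E}+t_n|\na v|_{n,E}\big)+\sum_n\big(\lambda_n|v|_{n,L^\infty}+t_n|\na v|_{n,E(\lambda_n)}\big),
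\]
where $Y=\int_0^tv\,ds$. Then $\cA(W)\subset\cL(W)\subset L^1(0,1;W)$. Since $t^{1/2}\norm{v(t)}_E+t\norm{\na v(t)}_E\le\norm v_\cV$, we have
\begin{equation}\label{Vbounds}
\norm v_{L^2L^\infty}+\norm{\na v}_{L^1L^\infty}+\norm Y_{\cA(E^1)}+\sup_n\lambda_n^{-1}|Y|_{n,E}\le C\norm v_\cV.
\end{equation}

\begin{theorem}\label{linear}
Let $v=\mathbb S(u_0,\Phi):=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\Phi(s)\,ds$. Then
\[
\norm v_\cV+\sup_t\norm{v(t)}_{E^{-1}}\le CD,\qquad D=\norm{u_0}_{E^{-1}}+\norm\Phi_{\cL(E^{-1})}.
\]
\end{theorem}
\begin{proof}
The bound in $E^{-1}$ follows from Lemma \ref{space}(a). The bound for $Y$ follows from Lemma \ref{space}(b) and
\begin{equation}\label{Yeq}
(1-\Delta)Y(t)=Y(t)-v(t)+u_0+\int_0^t\Phi\,ds.
\end{equation}
Fix $n$. Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1/8]$ and one on $[1/4,\infty)$. Put $\Phi_n(s)=\chi(s/t_n)\Phi(s)$ for $s\le t_n$, extended by zero to $s\le0$. With $d_n=\sum_{j=n}^{n+2}|\Phi|_{j,E^{-1}}$ we have
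\[
\sum_nt_nd_n\le7D,\qquad\norm{\Phi_n(t)}_{E^{-1}}\le d_n,\qquad\norm{\Phi_n(t)-\Phi_n(s)}_{E^{-1}}\le Cd_n(|t-s|/t_n)^{1/2}.
\]
On $I_n$ write $v=v^\sharp+v^\flat$, where $v^\sharp(t)=\int_0^{t_n}e^{s\Delta}\Phi_n(t-s)\,ds$.

Lemma \ref{space}(c) gives $|v^\sharp|_{n,E}\le C\lambda_nd_n$. For $\Delta v^\sharp$ we use the classical argument for maximal H\"older regularity (see \cite{Lu}). It needs only the bounds $\norm{\Delta^je^{s\Delta}}\le Cs^{-j}$ on $E^{-1}$. For $0<h\le t_n$,
\[
\Delta v^\sharp(t)=\int_0^h\Delta e^{s\Delta}\big(\Phi_n(t-s)-\Phi_n(t)\big)ds+(e^{h\Delta}-1)\Phi_n(t)+\int_{-\infty}^{t-h}\Delta e^{(t-s)\Delta}\Phi_n(s)\,ds.
\]
The choice $h=t_n$ gives $\norm{\Delta v^\sharp(t)}_{E^{-1}}\le Cd_n$. For general $h$, the first term, and the increment of the second over a time $h$, are bounded by $Cd_n(h/t_n)^{1/2}$. The time derivative of the third is
\[
\int_h^\infty\Delta^2e^{s\Delta}\big(\Phi_n(t-s)-\Phi_n(t-h)\big)ds,
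\]
of norm at most $Cd_n(ht_n)^{-1/2}$, so its increment obeys the same bound. By Lemma \ref{space}(b), $|v^\sharp|_{n,E^1}\le Cd_n$. Thus $v^\sharp$ contributes at most $Ct_nd_n$ to each term of index $n$ in $\norm v_\cV$.

The remainder is $v^\flat(t)=e^{(t-3t_n/8)\Delta}z_n$, where
\[
z_n=e^{t_n\Delta/8}\Big(e^{t_n\Delta/4}u_0+\int_0^{t_n/4}e^{(t_n/4-s)\Delta}\big(1-\chi(s/t_n)\big)\Phi(s)\,ds\Big).
\]
On $I_n$ the time $t-3t_n/8$ is comparable to $t_n$. The $L^1$ bounds for derivatives of $\Gamma_t$, and \eqref{dil}, give
\[
|v^\flat|_{n,E}+\lambda_n|\na v^\flat|_{n,E}\le C\norm{z_n}_E,\qquad
|v^\flat|_{n,L^\infty}+\lambda_n|\na v^\flat|_{n,E(\lambda_n)}\le C\norm{z_n}_\infty.
\]
Finally, Lemma \ref{space}(c) yields $\lambda_n\norm{z_n}_E\le CD$ and
\[
\sum_n\lambda_n\norm{z_n}_\infty\le\sum_n\lambda_n\norm{e^{t_{n+3}\Delta}u_0}_\infty+\int_0^1\sum_n\lambda_n\norm{e^{t_{n+3}\Delta}\Phi(s)}_\infty\,ds\le CD.\qedhere
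\]
\end{proof}

Energy estimates for functions that do not decay will use the weight
\[
w(x)=\big(1+|x|^2/(d+1)^2\big)^{-(d+1)/2},\qquad w\in L^1,\quad|\na w|\le w/2.
\]
We write $\norm\cdot_w$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_w=L^2(w\,dx)$. We also use the increasing function $\Lambda(y)=y\log(e+1/y)$.

\begin{lemma}\label{weight}
\begin{itemize}
\item[(a)] Convolution with $\ell\in L^1$ is bounded on $L^2_w$ if $|\ell(z)|\le C|z|^{-d-1}$.
\item[(b)] If $|M-I|\le1/2$, $\psi,\na\psi\in L^2_w$ and $\dv(\na\psi\,M)-\psi=\dv G$, then $\norm{\na\psi}_w\le C\norm G_w$.
\item[(c)] On $[0,1]$, $\phi=\mathbb S(\phi_0,\dv G)$ satisfies
$\sup_t\norm\phi_w+\norm{\na\phi}_{L^2L^2_w}\le C(\norm{\phi_0}_w+\norm G_{L^2L^2_w})$.
\item[(d)] If $\sup_x\norm G_{L^p(B(x,1))}\le\gamma p$ for all $p\ge2$, and $|H|\le1$, then $\norm{GH}_w\le C\gamma\Lambda(\norm H_w)$.
\end{itemize}
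\end{lemma}
\begin{proof}
Splitting the integral at $|z|=|x|/2$ shows that $|\ell(-\cdot)|*w\le Cw$. Together with $|\ell*G|^2\le\norm\ell_{L^1}|\ell|*|G|^2$ this proves (a). For (b), test with $w\psi$ to get
\[
\tfrac12\norm{\na\psi}_w^2+\norm\psi_w^2-\tfrac34\norm{\na\psi}_w\norm\psi_w\le\norm G_w(\norm{\na\psi}_w+\norm\psi_w).
\]
The left side is a positive definite quadratic form. For (c), take smooth compactly supported data, test with $w\phi$, and use Gronwall's inequality and density. For (d), H\"older's inequality gives
$\norm{GH}_w\le\norm G_{L^{2p}(w\,dx)}\norm H_w^{1-1/p}\le C\gamma p\norm H_w^{1-1/p}$. Take $p=1+\log(e+1/\norm H_w)$.
\end{proof}

\section{Bounds on the nonlinearity}
\begin{theorem}\label{nonlin}
Near the origin of $\cV\times E\times\R^2$, the maps
\[
(v,\sigma_0,k,\mu)\mapsto\tau\in\cA(E),\qquad(v,\sigma_0,k,\mu)\mapsto\cN\in\cL(E^{-1})
\]
are real analytic, and $\norm{\cN(v,0,0,0)}_{\cL(E^{-1})}\le C\norm v_\cV^2$.
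\end{theorem}
\begin{proof}
The space $\cA(E)$ is a Banach algebra with unit, and it acts by multiplication on $\cL(E)$ and $\cL(L^\infty)$. By \eqref{Vbounds}, $v\mapsto\na Y$ is bounded and linear with values in $\cA(E)$. So $F,A,J,M$ are analytic near $v=0$. Integration from $0$ to $t$ is bounded on $\cA(E)$, and $k\mapsto e^{kt}\in\cA(E)$ is entire. Hence \eqref{tau} is analytic.

Let $v,v'\in\cV$ and $Y'=\int_0^tv'ds$. Lemma \ref{space}(a), Lemma \ref{prod} with $\lambda=\lambda_n$, and \eqref{Vbounds} give
\begin{align}
\norm{v\otimes v'}_{\cL(E)}&\le C\sum_nt_n\big(|v|_{n,L^\infty}|v'|_{n,E}+|v|_{n,E}|v'|_{n,L^\infty}\big)\le C\norm v_\cV\norm{v'}_\cV,\label{bil1}\\
\norm{\na v\otimes\na Y'}_{\cL(E)}&\le C\sum_nt_n|\na v|_{n,E(\lambda_n)}\big(|\na Y'|_{n,E}+\lambda_n^{-1}|Y'|_{n,E}\big)\le C\norm v_\cV\norm{v'}_\cV.\label{bil2}
\end{align}
By \eqref{bil1}, $f$ is analytic with values in $\cL(E)$. Each entry of $M-I$ is a sum of entries of $\na Y$ multiplied by analytic functions of $\na Y$. So by \eqref{bil2}, $\na v\,(M-I)$ is analytic with values in $\cL(E)$, and is $O(\norm v_\cV^2)$.

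The operator on the left of \eqref{ell} is
\[
\psi\mapsto(\Delta-1)\psi+\dv\big(\na\psi\,(M-I)\big)-(J-1)\psi.
\]
As a map from $\cL(E^1)$ to $\cL(E^{-1})$ it depends analytically on $v$, and at $v=0$ it is an isomorphism by Lemma \ref{space}(b). The Neumann series shows that $\psi\in\cL(E^1)$ and $q\in\cL(E)$ are analytic, with $\norm q_{\cL(E)}\le C\norm f_{\cL(E)}$.

Finally, Taylor's formula gives
\[
\mathbb K_Yf(a)=\sum_{j\ge0}\frac1{j!}\int\na^j\kappa(a-a')\big[(Y(a)-Y(a'))^{\otimes j}\big]f(a')\,da'.
\]
By \eqref{kappa} and $|Y(a)-Y(a')|\le\norm{\na Y}_\infty|a-a'|$, the $j$th term comes from a multilinear map $(E^1)^j\times L^\infty\to L^\infty$ of norm at most $C^{j+1}$. The same bound holds from $\cA(E^1)^j\times\cL(L^\infty)$ to $\cL(L^\infty)$. Thus $\mathbb K_Yf$ is analytic and bounded by $C\norm f_{\cL(E)}$ for small $v$. This proves that $\cN$ is analytic. If $\sigma_0=0$ and $k=\mu=0$, then $\tau=0$ and $f=-v\otimes v$, and the quadratic bound follows.
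\end{proof}

\section{Uniqueness}
\begin{proof}[Proof of Theorem \ref{uniq}]
It suffices to prove agreement for a short time, since we can restart from the last time up to which the solutions agree. Choose $T\le1$ so that $|Y_i|\le1$, $|\na Y_i|\le1/4$ and $|M_i-I|\le1/2$ for $i=1,2$. By Lemma \ref{change}, $J_i=1$ and
\[
\pa_tv_i=\dv(\na v_i\,M_i+S_i)-h_i,\qquad S_i=(\tau_i-q_iI)A_i^T,\quad h_i=\mathbb K_{Y_i}f_i.
\]
A dot will denote a time derivative. Put $Z=X_1-X_2$ and
\[
y(t)=\sup_{s\le t}\norm{\na Z(s)}_w,\qquad
z(t)^2=\int_0^t\norm{\dot Z}_w^2\,ds,\qquad
\gamma=1+\sum_{i=1,2}\big(\norm{\na v_i}_\infty+\norm{v_i}_\infty^2\big).
\]
By \eqref{class}, $y$ and $z$ are finite and $\gamma\in L^1(0,T)$.

We first estimate the differences of the forces. Pointwise, $|A_1-A_2|+|M_1-M_2|\le C|\na Z|$. By \eqref{tau},
\[
\norm{\tau_1-\tau_2}_w\le Cy,\qquad\norm{f_1-f_2}_w\le Cy+C\gamma^{1/2}\norm{\dot Z}_w,\qquad\norm{f_i}_\infty\le C\gamma.
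\]
By \eqref{psi} and \eqref{Lp}, the norm of $\na\psi_i$ in $L^p$ of any unit ball is at most $C\gamma p$. Lemma \ref{weight}(d) then gives $\norm{\,|\na\psi_2||\na Z|\,}_w\le C\gamma\Lambda(y)$. This controls $q_2(A_1-A_2)$, $\na\psi_2(A_1-A_2)$ and $\na\psi_2(M_1-M_2)$. Applying Lemma \ref{weight}(b) to
\[
\dv\big(\na(\psi_1-\psi_2)M_1\big)-(\psi_1-\psi_2)=\dv\big(f_1A_1^T-f_2A_2^T-\na\psi_2(M_1-M_2)\big),
\]
we obtain
\begin{equation}\label{dS}
\norm{S_1-S_2}_w\le C\big(\gamma\Lambda(y)+\gamma^{1/2}\norm{\dot Z}_w\big).
\end{equation}
Convex combinations of $X_1$ and $X_2$ are uniformly bi-Lipschitz. So by \eqref{kappa} the kernels of $\mathbb K_{Y_i}$ are bounded by $CK(a-a')$, and their difference is bounded almost everywhere by
\[
CK(a-a')\frac{|Z(a)-Z(a')|}{|a-a'|}\le CK(a-a')\int_0^1|\na Z(a-s(a-a'))|\,ds.
\]
Therefore $|h_1-h_2|\le CK*|f_1-f_2|+C\gamma\tilde K*|\na Z|$, where $\tilde K(x)=\int_0^1s^{-d}K(x/s)\,ds$. The kernel $\tilde K$ is integrable and at most $|x|^{-d-1}$. By Lemma \ref{weight}(a), $h_1-h_2$ also obeys the bound \eqref{dS}.

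Now subtract the two equations and integrate in time. The initial velocities cancel, and an integration by parts in time gives
\begin{equation}\label{Zeq}
\dot Z=\dv(\na Z\,M_1+H)-\ell,
\end{equation}
where $H(0)=0$, $\ell(0)=0$ and
\[
\dot H=-\na Z\,\dot M_1+\na v_2(M_1-M_2)+S_1-S_2,\qquad\dot\ell=h_1-h_2.
\]
Since $|\dot M_1|\le C\gamma$, the preceding estimates show that
\[
\int_0^t\big(\norm{\dot H}_w+\norm{\dot\ell}_w+\norm{\na Z\,\dot M_1}_w\big)ds\le CB(t),\qquad
B(t)=\int_0^t\gamma\Lambda(y)\,ds+\Big(\int_0^t\gamma\,ds\Big)^{1/2}z(t).
\]
For almost every $t$ we have $\dot Z(t)\in W^{1,\infty}$, so we may test \eqref{Zeq} with $w\dot Z$:
\[
\tfrac12\norm{\dot Z}_w^2+\langle\na Z\,M_1+H,\na\dot Z\rangle\le C(y^2+B^2).
\]
The functions $\na Z$ and $H$ are absolutely continuous in $L^2_w$, and $M_1$ is symmetric. Hence
\[
\int_0^t\langle\na Z\,M_1+H,\na\dot Z\rangle\,ds
=\big\langle\tfrac12\na Z\,M_1+H,\na Z\big\rangle(t)-\int_0^t\big\langle\tfrac12\na Z\,\dot M_1+\dot H,\na Z\big\rangle\,ds
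\ge\tfrac14\norm{\na Z(t)}_w^2-CBy.
\]
As $y$, $z$ and $B$ are nondecreasing, it follows that $y^2+z^2\le CBy+Ct(y^2+B^2)$. For small $t$ this gives $y+z\le CB$. Shortening the interval again, we absorb the second term of $B$ and obtain
\[
y(t)+z(t)\le C\int_0^t\gamma\Lambda(y)\,ds.
\]
Since $\int_0^1dy/\Lambda(y)=\infty$, Osgood's lemma gives $y=0$, and then $z=0$. Thus $X_1=X_2$, and $\tau_1=\tau_2$ by \eqref{tau}.
\end{proof}

\section{Local existence}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Small data.} Consider on $(0,1]$ the equation
\[
v-\mathbb S\big(u_0,\cN(v,\sigma_0,k,\mu)\big)=0.
\]
By Theorems \ref{linear} and \ref{nonlin}, its left side is analytic with values in $\cV$, vanishes at the origin, and has the identity as its derivative in $v$ there. The analytic implicit function theorem gives a solution $v$, analytic on a ball
\begin{equation}\label{small}
\norm{u_0}_{E^{-1}}+\norm{\sigma_0}_E+|k|+|\mu|<\epsilon_0.
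\end{equation}
By the same two theorems, \eqref{Vbounds} and \eqref{ode}, the triple $(Y,\tau,v)$ is analytic for the norm $\norm\cdot_{\mathcal P}$. We decrease $\epsilon_0$ so that the derivatives of these maps are bounded on the ball. This gives \eqref{lip} and $\norm v_\cV\le C\epsilon_0$. For small $\epsilon_0$, Lemma \ref{change} applies.

\emph{Incompressibility.} We show that $J=1$, by an argument modeled on the effective flux method for compressible flow \cite{D}. Let $\phi(x,t)=\int_0^t\dv u(x,s)\,ds$, a bounded function. Taking the divergence of \eqref{eul} and using $\dv u_0=0$, we get $\dv(\rho u)=\Delta\phi$. Therefore
\[
\pa_t\phi-\Delta\phi=\dv\big((1-\rho)u\big),\qquad\phi(0)=0.
\]
Let $\theta=\sup_t\norm{\rho-1}_w<\infty$. Lemma \ref{weight}(c) and \eqref{Vbounds} give
\[
\sup_t\norm\phi_w+\norm{\na\phi}_{L^2L^2_w}\le C\norm u_{L^2L^\infty}\theta\le C\epsilon_0\theta.
\]
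We also have $\pa_t\log J=(\pa_t\phi)\circ X$. The chain rule, justified by mollifying $\phi$ in $x$, yields
\[
\log J=\phi\circ X-\int_0^tv\cdot(\na\phi)\circ X\,ds.
\]
Composition with $X^{\pm1}$ is bounded on $L^2_w$, so $\theta\le C\sup_t\norm{\log J}_w\le C\epsilon_0\theta$. For small $\epsilon_0$ this forces $\theta=0$. By Lemma \ref{change}, $(u,\sigma)$ is a Lipschitz solution, and by Theorem \ref{uniq} it is the only one.

\emph{Eulerian continuity.} Let $\alpha=0$. By Lemma \ref{space}(e), $v\in C([0,1];E^{-1})$. Then $Y\in C([0,1];E^1)$ by \eqref{Yeq}, and $\tau\in C([0,1];E)$ by \eqref{tau}. By Lemma \ref{space}(e) again, $\sigma(t)=\tau(t)\circ X(t)^{-1}\in E$ is jointly continuous in $t$ and the data. So $\sigma\in C([0,1];E)$ depends continuously on the data. Likewise, by dominated convergence, $u\otimes u=(v\otimes v)\circ X^{-1}$ depends continuously on the data in $L^1(0,1;E)$. The formula $u=\mathbb S(u_0,\HH\dv(\sigma-u\otimes u))$ and Lemma \ref{space}(b) give the assertion for $u$.

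\emph{Large data.} The scaling
\[
(u,\sigma,k,\mu)\mapsto\big(\lambda u(\lambda x,\lambda^2t),\ \lambda^2\sigma(\lambda x,\lambda^2t),\ \lambda^2k,\ \lambda^2\mu\big)
\]
preserves \eqref{sys}. By Lemma \ref{space}(d), for small $\lambda$ it maps a neighborhood of any given datum into \eqref{small}. If $\alpha>0$, it does so for any given ball. A fixed dilation is an isomorphism of $E$ and of $E^{\pm1}$, so the theorem follows with $T=\lambda^2$.

For \eqref{mhd}, compose with the quadratic map $b_0\mapsto b_0\otimes b_0$ and use $b\circ X=Fb_0$.
\end{proof}

\begin{remark}
If $u_0\in E^1$, the proof also works with $\cA(E^1)\subset\cV$ in place of $\cV$ and $\cA(W)$ in place of $\cL(W)$. In Theorem \ref{linear} the bound for $v^\sharp$ is unchanged, and $|v^\flat|_{n,E^1}\le C\norm{z_n}_{E^1}\le C(\norm{u_0}_{E^1}+\sup_t\norm\Phi_{E^{-1}})$. In \eqref{bil1} and \eqref{bil2} the algebra property suffices. We get \eqref{lip} without the factors $t$ in $\norm\cdot_{\mathcal P}$, and with $E^1$ in place of $E^{-1}$ on the right. For $\alpha>0$ this is the H\"older part of the estimate of \cite{CL}, with no $L^p$ hypothesis.
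\end{remark}

\section{Nonexistence}
\begin{proof}[Proof of Theorem \ref{sharp}(i)]
\emph{Test fields.} Let $Q=x_1x_2$, $h=Q|x|^{-d-2}$ and $\varphi=xh$. Away from the origin $h$ is harmonic, and
\[
\Delta\varphi=2\na h,\qquad\varphi=\dv\mathsf A,\qquad\mathsf A_{ij}=\frac{x_j\pa_iQ-x_i\pa_jQ}{2d\,|x|^d}.
\]
Let $\eta$ be a smooth radial cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\zeta_N=\eta-\eta(2^N\cdot)$ and $\varphi_N=\dv(\zeta_N\mathsf A)$. Since $\mathsf A$ is antisymmetric, $\varphi_N$ is a divergence-free test field. It equals $\varphi$ for $2^{1-N}<|x|<1$, and $\norm{\varphi_N}_{L^1}\le C$.

For a bounded function $G(x,t)$ define
\[
\Omega_j(G)=\sup_{t\le T}\omega_{G(t)}(0,2^{-j}),\qquad D_N(G)=\norm G_\infty+\sum_{j=0}^N\Omega_j(G).
\]
Decomposing $\zeta_N$ dyadically writes $\na\varphi_N$ as a sum over $0\le j<N$ of mean zero functions, bounded by $C2^{jd}$ and supported in $B(0,2^{1-j})$. Thus
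\begin{equation}\label{pair}
\Big|\int G(t):\na\varphi_N\Big|\le CD_N(G).
\end{equation}

\emph{The datum.} We have $\pa_1\varphi_2-\pa_2\varphi_1=(x_2^2-x_1^2)|x|^{-d-2}$, where subscripts $1,2$ denote components. Let $\xi\ge0$ be a nonzero smooth radial function supported in $\{1/2<|x|<1\}$, and set
\[
\Psi=\xi\,\pa_1(\pa_1\varphi_2-\pa_2\varphi_1),\qquad\beta_*=c\,(\pa_2\Psi,-\pa_1\Psi,0,\dots,0).
\]
This field is even and divergence-free. Integration by parts shows that $c$ can be chosen so that $\int\beta_*\cdot\pa_1\varphi=1$. Put
\[
c_j=m(2^{-j}),\qquad L_N=\sum_{j=0}^Nc_j\to\infty,\qquad\beta(x)=\sum_{j\ge0}c_j\beta_*(2^jx).
\]
Let $\bar b=(\pa_2,-\pa_1,0,\dots,0)\big(x_2\eta(x/2)\big)$, which is even and equals $e_1$ on $B(0,2)$. We take $b_0=\bar b+\beta$ and $\sigma_0=b_0\otimes b_0$. The terms of $\beta$ have disjoint supports, and $c_j\min(1,2^jr)\le m(r)$ by concavity. So $b_0$ has the required modulus, and
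\begin{equation}\label{datum}
|x||\na\sigma_0(x)|\le Cm(\min(|x|,1)),\qquad D_N(\sigma_0)\le CL_N.
\end{equation}
In $\int\sigma_0:\na\varphi_N$, the terms $e_1\otimes e_1$ and $e_1\otimes\beta$ give zero. By homogeneity $\beta\otimes e_1$ gives $L_N+O(1)$. The term $\beta\otimes\beta$ gives $O(\sum_{j\le N}c_j^2)=o(L_N)$. Hence
\begin{equation}\label{lower}
\int\sigma_0:\na\varphi_N=(1+o(1))L_N.
\end{equation}

Suppose that $(u,\sigma)$ is a Lipschitz solution with data $(0,\sigma_0)$. By Theorem \ref{uniq}, $u$ is odd in $x$, so $X(0,t)=0$. By decreasing $T$ we can make $\epsilon=T+\int_0^T\norm{\na u}_\infty dt$ as small as we wish. Constants below do not depend on $N$ or on small $T$.

\emph{The velocity is H\"older continuous.} We have $u=\mathbb U(\sigma-u\otimes u)$, where $\mathbb UG=\mathbb S(0,\HH\dv G)$. The kernel $O_t$ of $e^{t\Delta}\HH\dv$ satisfies the Oseen bounds (see \cite{LR})
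\begin{equation}\label{oseen}
|\na^jO_t(x)|\le C_j(\sqrt t+|x|)^{-d-1-j}.
\end{equation}
So $\mathbb U$ maps $L^\infty$ to $L^\infty(0,T;C^{1/2})$ with norm at most $CT^{1/4}$. For small $T$, the equation $\tilde u=\mathbb U(\sigma-\tilde u\otimes\tilde u)$ has a solution in the unit ball of that space. By \eqref{split}, Lemma \ref{weight}(a)--(c) and Minkowski's inequality, $\norm{\mathbb UG}_{L^2L^2_w}\le C\norm G_{L^1L^2_w}$ for $G\in L^1L^\infty$. Therefore
\[
\norm{u-\tilde u}_{L^2L^2_w}\le C\big(\norm u_{L^2L^\infty}+\sqrt T\big)\norm{u-\tilde u}_{L^2L^2_w},
\]
and $u=\tilde u$ for small $T$. In particular $\norm u_\infty\le1$ and $D_N(u\otimes u)\le C$.

\emph{The stress stays close to $\sigma_0$.} Let $G=\sigma-u\otimes u$ and $r=2^{-j}$. Subtract from $G(t)$ its mean over $B(0,r)$, which does not change $\mathbb UG$, and split the result at $|x|=2r$. For the inner part use that $\na\mathbb U$ is bounded on $L^2_{x,t}$, by Plancherel's theorem. For the outer part use $\int_0^\infty|\na^2O_t(x)|\,dt\le C|x|^{-d-1}$, Fubini's theorem and \eqref{tail}. This gives
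\[
\int_0^T\omega_{\na u(t)}(0,2^{-j})\,dt\le CT\sum_{i\ge0}2^{-i}\Omega_{j-i}(G).
\]
For any bounded $H$ and $i\ge0$ we have $\sum_{j=0}^N\Omega_{j-i}(H)\le(1+i)D_N(H)$. Since $X$ fixes the origin, \eqref{osc} then gives $D_N(H\circ X^{\pm1})\le CD_N(H)$ and, for $g=\na u\circ X$,
\[
\sum_{j=0}^N\int_0^T\omega_{g(t)}(0,2^{-j})\,dt\le CTD_N(G)\le CT\big(D_N(\tau)+1\big).
\]
Integrating \eqref{ode} and using the product rule in \eqref{osc}, we get $D_N(\tau-\sigma_0)\le C\epsilon(D_N(\tau)+1)$. These quantities are finite, so for small $\epsilon$ we conclude that $D_N(\tau-\sigma_0)\le C\epsilon L_N$. Moreover $|X^{-1}(x)-x|\le C\epsilon|x|$, so \eqref{datum} gives $|\sigma_0\circ X^{-1}-\sigma_0|\le C\epsilon\,m(\min(|x|,1))$. Together,
\begin{equation}\label{close}
D_N(\sigma-\sigma_0)\le C\epsilon L_N.
\end{equation}

\emph{Conclusion.} Let $U=\int_0^Tu\,dt$. Testing the momentum equation with $\varphi_N$ and using $\dv U=0$, we find
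\[
\int_0^T\!\!\int(\sigma-u\otimes u):\na\varphi_N=\int U\cdot\big(\Delta\varphi_N-2\na(\zeta_Nh)\big)-\int u(T)\cdot\varphi_N.
\]
The field $\Delta\varphi_N-2\na(\zeta_Nh)$ is $O(|x|^{-d-1})$ and is supported in two dyadic annuli, while $|U(x)|\le\epsilon|x|$. So the right side is bounded uniformly in $N$. By \eqref{pair}, \eqref{lower} and \eqref{close}, the left side is at least $TL_N(1-C\epsilon-o(1))$. Fixing $T$ with $C\epsilon<1/2$ and letting $N\to\infty$ gives a contradiction. The case $k=\mu=0$ covers \eqref{mhd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By Theorem \ref{uniq} and translation invariance, the solution depends only on $x_2$ and $t$. For $G=G(x_2)$ we have $\HH\dv G=\dv G-e_2\pa_2G_{22}$. So the component $u_2$ vanishes, the transport terms drop out, and
\[
U_0=u_1(t)-\pa_2\Big(\int_0^t\pa_2u_1\,ds+\int_0^t\sigma_{12}\,ds\Big).
\]
For \eqref{sys}, the stress equation gives $\sigma_{22}=0$ and $\mu\int_0^t\pa_2u_1\,ds=\sigma_{12}(t)+2k\int_0^t\sigma_{12}\,ds$. For \eqref{mhd}, $b_2=1$ and $\int_0^t\pa_2u_1\,ds=b_1=\sigma_{12}$. In both cases the expression in parentheses belongs to $E$. Choosing $t$ with $u(t)\in L^\infty$ shows that $u_0\in E^{-1}$.
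\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BGG} Y. Ban, B. Guo and M. Guo. Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD. arXiv:2609.17192.
\bibitem{BEK} F. Bernicot, T. M. Elgindi and S. Keraani. On the inviscid limit of the 2D Euler equations with vorticity along the $(LMO^\alpha)_\alpha$ scale. arXiv:1401.1382.
\bibitem{CW} D. Chae and J. Wolf. The Euler equations in a critical case of the generalized Campanato space. arXiv:1904.08676.
\bibitem{CM} J.-Y. Chemin and N. Masmoudi. About lifespan of regular solutions of equations related to viscoelastic fluids. \emph{SIAM J. Math. Anal.} 33, 2001.
\bibitem{CMRR} J.-Y. Chemin, D. S. McCormick, J. C. Robinson and J. L. Rodrigo. Local existence for the non-resistive MHD equations in Besov spaces. arXiv:1503.01651.
\bibitem{CNY} Q. Chen, Y. Nie and W. Ye. Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces. arXiv:2404.14825.
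\bibitem{C} P. Constantin. Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems. \emph{Adv. Math.} 278, 2015.
\bibitem{CL} P. Constantin and J. La. Note on Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems. arXiv:1812.00039.
\bibitem{DM1} R. Danchin and P. B. Mucha. A Lagrangian approach for the incompressible Navier-Stokes equations with variable density. \emph{Comm. Pure Appl. Math.} 65, 2012.
\bibitem{DM2} R. Danchin and P. B. Mucha. Incompressible flows with piecewise constant density. \emph{Arch. Ration. Mech. Anal.} 207, 2013.
\bibitem{DP} F. De Anna and M. Paicu. The Fujita-Kato theorem for some Oldroyd-B model. arXiv:1902.05024.
\bibitem{D} B. Desjardins. Regularity of weak solutions of the compressible isentropic Navier-Stokes equations. \emph{Comm. Partial Differential Equations} 22, 1997.
\bibitem{EM} T. M. Elgindi and N. Masmoudi. Ill-posedness results in critical spaces for some equations arising in hydrodynamics. arXiv:1405.2478.
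\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo. Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces. \emph{Arch. Ration. Mech. Anal.} 223, 2017.
\bibitem{G} M. Guo. A compensated Piola principle for critical nondiffusive parabolic systems. arXiv:2607.05905.
\bibitem{KT} H. Koch and D. Tataru. Well-posedness for the Navier-Stokes equations. \emph{Adv. Math.} 157, 2001.
\bibitem{LR} P. G. Lemari\'e-Rieusset. \emph{Recent Developments in the Navier-Stokes Problem}. Chapman \& Hall/CRC, 2002.
\bibitem{LTY} J. Li, W. Tan and Z. Yin. Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces. arXiv:1607.08403.
\bibitem{LYZ} J. Li, Y. Yu and W. Zhu. Ill-posedness issue on the Oldroyd-B model in the critical Besov spaces. arXiv:2403.02001.
\bibitem{Lu} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.
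\bibitem{P} J. Peetre. On convolution operators leaving $L^{p,\lambda}$ spaces invariant. \emph{Ann. Mat. Pura Appl.} 72, 1966.
\bibitem{S} S. Spanne. Some function spaces defined using the mean oscillation over cubes. \emph{Ann. Scuola Norm. Sup. Pisa} 19, 1965.
\bibitem{W} Y. Wang. Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD. arXiv:2611.01124.
\bibitem{YLY} W. Ye, W. Luo and Z. Yin. The estimate of lifespan and local well-posedness for the non-resistive MHD equations in homogeneous Besov spaces. arXiv:2012.03489.
\bibitem{Y} V. I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3, 1963.
\end{thebibliography}
\end{document}
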